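\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hs}{\widehat{\sigma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Collars and Triangulations of \\ Real and Complex Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed real or complex hyperbolic manifold of even real dimension has a triangulation whose size is at most a constant times its volume. There is no hypothesis of arithmeticity and none on the injectivity radius. Combined with known results on arithmetic manifolds, this shows that triangulation complexity is comparable to volume for all closed irreducible locally symmetric manifolds of non-compact type, apart from real hyperbolic manifolds of odd dimension.

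In odd dimensions $n\ge5$ we obtain triangulations of size $O(\vol^{(n-1)/(n-3)})$; the linear bound is left open there. Both results come from an explicit metric of bounded geometry on the collar about a short closed geodesic.
\end{abstract}

\section{Introduction}

A theorem of J{\o}rgensen and Thurston says that a closed hyperbolic 3-manifold, once its short geodesics are drilled out, can be triangulated by a number of tetrahedra that is linear in the volume; see \cite{kr}. Dehn filling shows that the drilling is necessary. In dimension at least four there are only finitely many hyperbolic manifolds of bounded volume, and it is natural to ask whether the manifold itself has a triangulation of linear size. Write $\Delta(M)$ for the least number of top-dimensional simplices in a triangulation of a closed manifold $M$. The question is whether
\begin{equation}\label{question}
\Delta(M)\le C\vol(M)
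\end{equation}
for closed irreducible locally symmetric manifolds of non-compact type and dimension at least four, with $C$ depending only on the universal cover.

This is the stronger form of a conjecture of Gelander \cite[Conjecture 1.3]{gel}, which asks only for a homotopy equivalent complex of linear size and bounded degree. Burger, Gelander, Lubotzky and Mozes \cite{bglm} and Gelander \cite{gel} gave complexes of linear size with the right fundamental group. Bader, Gelander and Sauer \cite{bgs} gave a linear homotopy model for the thick part of a negatively curved manifold. Fr\k{a}czyk, Hurtado and Raimbault \cite{fhr} proved Gelander's conjecture for closed arithmetic manifolds, and their estimates also yield (\ref{question}) in that case. By the arithmeticity theorems, only real and complex hyperbolic manifolds remain.

For these, (\ref{question}) is standard when the injectivity radius is bounded below. However, closed real hyperbolic manifolds of every dimension can have arbitrarily short geodesics \cite{agol,bt,bhw}. One may triangulate at the scale of the injectivity radius and use the estimates of Burger and Schroeder \cite{bs} or Reznikov \cite{rez}. This gives a polynomial bound whose exponent grows with the dimension; compare \cite{gel}. The bound (\ref{question}) is asserted for real hyperbolic manifolds in \cite[Proposition 3.1]{chen}. The argument there bounds the volume of a ball of half the injectivity radius below by a dimensional constant, so it does not cover short geodesics.

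Our main result proves (\ref{question}) in every even dimension.

\begin{thm}\label{thm-even}
Let $X$ be a real or complex hyperbolic space of even real dimension $n\ge4$. There is a constant $C=C(X)$ such that every closed manifold $M=X/\Gamma$ has a triangulation with at most $C\vol(M)$ simplices, in which each vertex lies in at most $C$ simplices.
\end{thm}

Let $\|M\|$ and $\|M\|_{\mathbb Z}$ denote the real and the integral simplicial volume.

\begin{cor}\label{cor-all}
Let $X$ be a symmetric space of non-compact type that is not a real hyperbolic space of odd dimension. There is a constant $C=C(X)$ such that every closed irreducible manifold $M=X/\Gamma$ satisfies
$$
C^{-1}\vol(M)\le\Delta(M)\le C\vol(M).
$$
If $M$ is oriented, then also $\|M\|\le\|M\|_{\mathbb Z}\le C\|M\|$.
\end{cor}

In odd dimensions we fall short of (\ref{question}). Let $\varepsilon$ be the Margulis constant fixed in Section \ref{sec-back}. For a closed real or complex hyperbolic manifold $M$ of real dimension $n\ge4$, put $v(M)=\vol(M)$ if $n$ is even, and
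$$
v(M)=\min\Bigl\{\vol(M)^{\frac{n-1}{n-3}},\ \ \vol(M)+\sum_\gamma\frac{\log^2 l(\gamma)}{l(\gamma)}\Bigr\}
$$
if $n$ is odd. The sum is over the primitive closed geodesics of length $l(\gamma)<\varepsilon$.

\begin{thm}\label{thm-odd}
Let $n\ge5$ be odd. There is a constant $C=C(n)$ such that every closed real hyperbolic $n$-manifold $M$ has a triangulation with at most $Cv(M)$ simplices, in which each vertex lies in at most $C$ simplices.
\end{thm}

Both theorems follow from a statement about metrics.

\begin{thm}\label{thm-metric}
Let $(M,\sigma)$ be a closed real or complex hyperbolic manifold of real dimension $n\ge4$. There is a smooth metric $\hs\ge\sigma$ on $M$, equal to $\sigma$ outside the Margulis tubes, whose sectional curvature, injectivity radius and volume satisfy
$$
|\sec_{\hs}|\le C,\qquad {\rm inj}(M,\hs)\ge C^{-1},\qquad \vol(M,\hs)\le Cv(M).
$$
Here $C$ depends only on $n$.
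\end{thm}

Our starting point is the treatment of collars by Cao and Parker \cite{cp}, which builds on Meyerhoff \cite{mey}. They estimate a collar using all the powers of its loxodromic generator, and control the rotation angles of these powers by the pigeonhole principle on a torus. We use the same torus in two ways. Pigeonhole arguments on it give lower bounds for the volume of the collar. Stretching its orbits, together with the direction of translation, then removes all short loops. The stretching reverses the collapsing construction of Cheeger and Gromov \cite{cg}. The main point is that in even dimensions it multiplies the volume of the collar by only a bounded factor.

Section \ref{sec-back} sets up coordinates about a geodesic and lists the results we quote. Section \ref{sec-vol} estimates the volume of a collar. In Section \ref{sec-metric} we construct the new metric and bound its local geometry. In Section \ref{sec-final} we bound its volume, prove the results above and discuss the odd-dimensional case.

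\section{Background}\label{sec-back}

Except in the proof of Corollary \ref{cor-all}, $(X,\sigma)$ is real hyperbolic space with curvature $-1$, or complex hyperbolic space with curvature in $[-4,-1]$. We put $\nu=0$ in the real case and $\nu=1$ in the complex case. The real dimension is $n\ge4$, and we write
$$
n=2m+1+q,\qquad q\in\{0,1\},\qquad p=m+1.
$$
Since $n\ge4$, we have
\begin{equation}\label{gap}
p<n-1.
\end{equation}
Positive constants $c,c_0,c_1,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $X$. We quote three standard facts.

\begin{itemize}
\item[(A)] {\sl Margulis tubes} \cite{ball}. There is $\varepsilon=\varepsilon(X)\in(0,1/10)$ with the following property. Let $M=X/\Gamma$ be closed and let $g\in\Gamma$ be primitive, with translation length less than $\varepsilon$. Then $T_g=\{x:d(x,g^kx)<\varepsilon\hbox{ for some }k\ge1\}$ is precisely invariant under $\langle g\rangle$ in $\Gamma$. The tubes $T_g/\langle g\rangle$, one for each primitive closed geodesic shorter than $\varepsilon$, are the components of the set of points of $M$ lying on an essential loop shorter than $\varepsilon$.

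\item[(B)] {\sl Injectivity radius} \cite{cgt}. If a closed Riemannian $n$-manifold has $|\sec|\le\Lambda$ and all its unit balls have volume at least $v_0>0$, then its injectivity radius is bounded below in terms of $n,\Lambda,v_0$.

\item[(C)] {\sl Triangulations} \cite{bdg}; see also \cite{cms}. A closed Riemannian $n$-manifold of volume $V$, with $|\sec|\le\Lambda$ and injectivity radius at least $i_0>0$, has a triangulation with at most $DV$ simplices and at most $D$ simplices at each vertex, where $D=D(n,\Lambda,i_0)$. (The triangulation is the Delaunay complex of a net whose scale depends only on $n,\Lambda,i_0$. The counts follow by volume comparison.)
\end{itemize}

The next lemma provides coordinates about the axis of a loxodromic map. The variable $y$ is absent when $q=0$.

\begin{lem}\label{lem-coord}
Let $g$ be a loxodromic isometry of $X$ with translation length $l$. There are global coordinates $(t,z,y)\in\br\times\bc^m\times\br^q$ on $X$ with the following properties, where $z_j=r_je^{i\theta_j}$ and $f^2=1+|z|^2+(1-\nu)y^2$.
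\begin{itemize}
\item[(i)] For $\xi=(\tau,\varphi_1,\ldots,\varphi_m)\in\br^p$ the map
$$
h_\xi(t,z,y)=(t+\tau,e^{i\varphi_1}z_1,\ldots,e^{i\varphi_m}z_m,y)
$$
is an isometry, and $g^2$ has this form. The map $g$ adds $l$ to $t$, permutes the $r_j$ and sends $y$ to $\pm y$.
\item[(ii)] The set $B=\{t=0,\ z\in\br^m\}$, with its induced metric $b$, is a real hyperbolic space of curvature $-1$. It has a hyperboloid model in which $r_1,\ldots,r_m$, taken with signs, are spacelike coordinates, and $f^2$ and $\nu y$ are quadratic forms in the remaining coordinates. Pulling $b$ back to $X$ by $(t,z,y)\mapsto(r,y)$, we have
$$
\sigma=b+\omega,\quad \omega=\alpha+\eta^2,\quad
\alpha=f^2dt^2+\sum_j r_j^2d\theta_j^2,\quad
\eta=\nu\Bigl(\sum_j r_j^2d\theta_j-y\,dt\Bigr).
$$
\item[(iii)] The volume element is a constant times Lebesgue measure in $(t,z,y)$.
\item[(iv)] The displacement $d_\xi(x)=d(x,h_\xi x)$ satisfies $\cosh^2d_\xi=(1+E)^2+F^2$, where
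$$
E=f^2(\cosh\tau-1)+\sum_j r_j^2(1-\cos\varphi_j),\qquad
F=\nu\Bigl(y\sinh\tau-\sum_j r_j^2\sin\varphi_j\Bigr).
$$
\end{itemize}
\end{lem}

\noindent{\bf Proof.}
In the real case use the point $(z,y,f\sinh t,f\cosh t)$ of the hyperboloid. Choose the frame so that the axis of $g$ is $\{z=0,y=0\}$ and the rotational part of $g$ consists of $m$ blocks in ${\rm O}(2)$ and $q$ blocks $\pm1$. The hyperboloid coordinates of $B$ are $(r,y,f)$, and (i), (ii) and (iv) are immediate. The volume element of $b$ is $dr\,dy/f$ and $\det\omega=f^2\prod r_j^2$, which gives (iii).

In the complex case $q=1$. Use the Hermitian form $|z|^2-2\Re(Z_1\overline Z_2)$ on $\bc^m\times\bc^2$, with the last two coordinate lines corresponding to the fixed points of $g$. Put $\zeta=(f^2+iy)^{1/2}$, with $\Re\zeta>0$. Every negative line contains exactly one vector
$$
Z=\bigl(z,\ e^t\zeta/\sqrt2,\ e^{-t}\overline\zeta/\sqrt2\bigr),
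$$
and $\langle Z,Z\rangle=-1$. The metric is $\langle dZ,dZ\rangle+|\langle dZ,Z\rangle|^2$, and we compute
$$
\langle dZ,dZ\rangle=|dz|^2-\Re\bigl((d\zeta)^2\bigr)+f^2dt^2,\qquad
\langle dZ,Z\rangle=i\eta,\qquad
\langle h_\xi Z,Z\rangle=-(1+E+iF).
$$
This gives (ii) and (iv), the hyperboloid coordinates of $B$ being $(r,\Im\zeta,\Re\zeta)$. The volume element of $b$ is $dr\,dy/(2|\zeta|^2)$ and $\det\omega=|\zeta|^4\prod r_j^2$, which gives (iii).

If $g$ is holomorphic, it lifts to $(Az,e^lZ_1,e^{-l}Z_2)$ with $A$ unitary, and we diagonalise $A$. Otherwise it lifts to $(Az,e^l\overline Z_1,e^{-l}\overline Z_2)$ with $A$ antiunitary, and we use Wigner's normal form, as follows. Let $A^2e=\kappa e$ with $e\ne0$. If $\kappa\ne1$, then $Ae$ is an eigenvector of $A^2$ orthogonal to $e$, because $\langle Ae,e\rangle=\langle Ae,A^2e\rangle$. If $\kappa=1$, then $e$ or $e+Ae$ spans an $A$-invariant line. Passing to orthogonal complements, we obtain an orthonormal eigenbasis of $A^2$ whose lines are permuted by $A$. This gives (i).
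\hfill$\square$

\medskip

For $x\in X$ we define a Euclidean seminorm on $\br^p$ by $|\xi|_x^2=\omega_x(\xi,\xi)$, substituting $\tau$ for $dt$ and $\varphi_j$ for $d\theta_j$.

\begin{lem}\label{lem-norm}
We have $|\tau|\le d_\xi(x)\le|\xi|_x$. If $|\varphi_j|\le\pi$ for all $j$ and $d_\xi(x)\le3$, then $|\xi|_x\lesssim d_\xi(x)$.
\end{lem}

\noindent{\bf Proof.}
The first inequality follows from Lemma \ref{lem-coord}(iv). The path $h_{s\xi}x$, $0\le s\le1$, has length $|\xi|_x$, which gives the second. Under the further hypotheses, $\alpha(\xi,\xi)\lesssim E\lesssim d_\xi^2$ and $|F|\lesssim d_\xi$. In the complex case put $\kappa=\tau/\sinh\tau$, with $\kappa=1$ if $\tau=0$. Then
$$
|\eta(\xi)+\kappa F|=\Bigl|\sum_j r_j^2(\varphi_j-\kappa\sin\varphi_j)\Bigr|
\lesssim\sum_j r_j^2(\varphi_j^2+\tau^2)\le\alpha(\xi,\xi).
$$
Hence $|\eta(\xi)|\lesssim d_\xi$.
\hfill$\square$

\medskip

For $k\ge1$ write $g^{2k}=h_{\xi_k}$, where $\xi_k=(\tau_k,\varphi_{k1},\ldots,\varphi_{km})$, $\tau_k=2kl$ and $|\varphi_{kj}|\le\pi$. Put
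$$
d_k(x)=d(x,g^{2k}x),\qquad S_k=\sinh^2d_k,\qquad \iota=\min_{k\ge1}d_k.
$$
These functions are $g$-invariant, and $d_k$ and $\iota$ are 2-Lipschitz. The following packing estimate is of a familiar kind; compare \cite{jae}.

\begin{lem}\label{lem-count}
For $\delta\le3$ we have $\#\{k:d_k(x)\le\delta\}\lesssim(\delta/\iota(x))^p$. Consequently
\begin{equation}\label{sumk}
\sum_{k:\ d_k(x)\le3}d_k(x)^{-2p}\lesssim\iota(x)^{-2p}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
We may assume $\delta\ge\iota(x)$. By Lemma \ref{lem-norm}, the vectors $\xi_k$ being counted satisfy $|\xi_k|_x\lesssim\delta$, and $|\xi_k-\xi_{k'}|_x\ge d_{|k-k'|}(x)\ge\iota(x)$ for $k\ne k'$. The count follows by packing balls in a Euclidean space of dimension at most $p$. Summing over dyadic ranges gives (\ref{sumk}).
\hfill$\square$

\section{The volume of a collar}\label{sec-vol}

From now on we assume $l<\varepsilon/4$. Define the collars
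$$
U(\delta)=\{\iota<\delta\}/\langle g\rangle,\qquad
U_k(\delta)=\{d_k<\delta\}/\langle g\rangle,
$$
and put $V=\vol U(\varepsilon)$. Let $K=\{k\ge1:\tau_k<\varepsilon/2\}$. For $k\in K$ define
$$
a_{kj}=(\cosh\tau_k-\cos\varphi_{kj})^{1/2},\qquad
P_k=\prod_{j=1}^m a_{kj},\qquad
W_k=\frac{l}{\tau_k^qP_k^2},
$$
and put $W=\sum_{k\in K}W_k$. Note that $\tau_k\lesssim a_{kj}\lesssim1$.

\begin{lem}\label{lem-one}
For $k\in K$ and $0<\delta\le\varepsilon$ we have
$$
\vol U_k(\varepsilon)\gtrsim W_k,\qquad \vol U_k(\delta)\lesssim W_k\delta^{n-1},
$$
and
\begin{equation}\label{weighted}
\int_{U_k(\delta)}\prod_j\Bigl(1+\frac1{r_j}\Bigr)\,d\vol
\lesssim W_k\,\delta^{m+q}\prod_j(\delta+a_{kj}).
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Put $y_0(z)=\nu\sum_j r_j^2\sin\varphi_{kj}/\sinh\tau_k$ and
$$
Q=\sum_j a_{kj}^2r_j^2+\tau_k^2\bigl(y-y_0(z)\bigr)^2,
$$
omitting the last term if $q=0$. In Lemma \ref{lem-coord}(iv) we have
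$$
1+E=\cosh\tau_k+\sum_j a_{kj}^2r_j^2+(1-\nu)(\cosh\tau_k-1)y^2,\qquad
F=\nu(y-y_0)\sinh\tau_k.
$$
Therefore $Q\lesssim S_k-\sinh^2\tau_k\lesssim Q+Q^2$. Thus $d_k<\delta$ implies $Q\le C\delta^2$. Since $\tau_k<\varepsilon/2$, there is also $c$ such that $Q\le c$ implies $d_k<\varepsilon$.

Now integrate over the fundamental domain $0\le t<l$, using Lemma \ref{lem-coord}(iii) and the variable $y-y_0(z)$ in place of $y$. The set $\{Q\le s^2\}$ has volume a constant times $W_ks^{n-1}$, which proves the first two estimates. For (\ref{weighted}), the variables $t,y$ contribute at most $Cl(\delta/\tau_k)^q$. The disc $r_j\le C\delta/a_{kj}$ contributes at most a constant times $\delta(\delta+a_{kj})/a_{kj}^2$.
\hfill$\square$

\medskip

The sets $U_k(\varepsilon)$ overlap heavily near the geodesic, but the next result shows that their average multiplicity is bounded. Comparing sublevel sets of displacement functions at two scales is also the strategy of \cite{fhr}. There the overlap is controlled by arithmetic; here it is controlled by (\ref{gap}).

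\begin{prop}\label{prop-W}
We have $l^{-(m+q-1)/(m+1)}\lesssim W\lesssim V$.
\end{prop}

\noindent{\bf Proof.}
For the first inequality we use the pigeonhole principle as in \cite[Section 5]{cp}. Let $N=\lfloor l^{-1/p}\rfloor$. If $N\le4/\varepsilon$, then $l\gtrsim1$ and $W\ge W_1\gtrsim1$, as required. Otherwise divide the rotation torus into $N^m$ cubes of side $2\pi/N$. Two of the rotational parts of $g^0,g^2,\ldots,g^{2N^m}$ lie in the same cube. So there is $1\le k\le N^m$ with $|\varphi_{kj}|\le2\pi/N$ for all $j$. We have $\tau_k\le2N^ml\le2/N$, so $k\in K$ and $a_{kj}\lesssim1/N$. Hence
$$
W\ge W_k\gtrsim lN^{2m+q}\gtrsim l^{-(m+q-1)/(m+1)}.
$$

For the second inequality, let $\delta\le\varepsilon/2$. Since $d_k\ge\tau_k$, the set $U(\delta)$ is covered by the $U_k(\delta)$ with $k\in K$. Therefore $\vol U(\delta)\lesssim W\delta^{n-1}$. Lemmas \ref{lem-one} and \ref{lem-count}, together with (\ref{gap}), give
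\begin{align*}
W&\lesssim\sum_{k\in K}\vol U_k(\varepsilon)\lesssim\int_{U(\varepsilon)}\iota^{-p}\,d\vol\\
&\lesssim\delta^{-p}V+\sum_{i\ge0}(2^{-i}\delta)^{-p}\vol U(2^{-i}\delta)
\lesssim\delta^{-p}V+\delta^{\,n-1-p}\,W.
\end{align*}
The implied constants do not depend on $\delta$, and $W$ is finite. If $\delta$ is a small enough constant, the last term is absorbed by the left hand side.
\hfill$\square$

\section{A metric of bounded geometry on a collar}\label{sec-metric}

Fix a smooth function $\chi$ on $(0,\infty)$ with $0\le\chi(s)\le s^{-p}$, such that $\chi(s)=s^{-p}$ for $s\le\sinh^2(\varepsilon/4)$ and $\chi(s)=0$ for $s\ge\sinh^2(\varepsilon/2)$. Define $\lambda:X\to(0,1]$ by the finite sum
$$
\lambda^{-2p}=1+\sum_{k\ge1}\chi(S_k).
$$
This function is smooth and $g$-invariant, and it equals $1$ where $\iota\ge\varepsilon/2$. By (\ref{sumk}),
\begin{equation}\label{lam}
\lambda\asymp\min\{1,\iota\}.
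\end{equation}
The new metric is
\begin{equation}\label{newmetric}
\hs=\sigma+(1-\lambda^2)\Theta,\qquad
\Theta=\lambda^{-2}\omega+\sum_j\frac{(dr_j)^2}{\lambda^2+r_j^2}.
\end{equation}
The first term of $\Theta$ stretches the orbits of the maps $h_\xi$ by $1/\lambda$. The second prevents cone singularities along the sets $z_j=0$. Indeed $\Theta=\lambda^{-2}(f^2dt^2+\eta^2)+\sum_j\Theta_j$, where
\begin{equation}\label{thetaj}
\Theta_j=\frac{r_j^2d\theta_j^2}{\lambda^2}+\frac{(dr_j)^2}{\lambda^2+r_j^2}
=\frac1{\lambda^2}\left(|dz_j|^2-\frac{\bigl(d|z_j|^2\bigr)^2}{4(\lambda^2+|z_j|^2)}\right).
\end{equation}
Since $r_j^2d\theta_j=\Im(\overline z_jdz_j)$, all these terms are smooth. So $\hs$ is a smooth metric on $X$ with $\hs\ge\sigma$. By Lemma \ref{lem-coord}(i), $g$ preserves $b$, hence $\omega$, and hence $\hs$.

\begin{prop}\label{prop-chart}
Let $x^0\in X$ with $\iota(x^0)<\varepsilon$. There is a smooth embedding $\Phi$ of the Euclidean $n$-ball of radius $c_1$ into $X$, with $\Phi(0)=x^0$, such that:
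\begin{itemize}
\item[(i)] the coefficients of $\Phi^*\hs$ have $C^2$ norm at most $C$, and $\Phi^*\hs$ is at least $c$ times the Euclidean metric;
\item[(ii)] the image of $\Phi$ injects into $X/\langle g^2\rangle$.
\end{itemize}
\end{prop}

\noindent{\bf Proof.}
Put $\mu=\iota(x^0)$, and let a superscript $0$ denote values at $x^0$. Divide the indices into
$$
J_1=\{j:r_j^0\le\mu\},\qquad J_2=\{j:\mu<r_j^0\le1\},\qquad J_3=\{j:r_j^0>1\},
$$
and put $J=J_1\cup J_2$. Let $B'\subset B$ be the hyperbolic subspace, possibly a point, on which $r_j=0$ for all $j\in J$. In the hyperboloid model, the point $(r,y)$ of $B$ is uniquely of the form
$$
\sum_{j\in J}r_je_j+R\beta,\qquad \beta\in B',\qquad R=\Bigl(1+\sum_{j\in J}r_j^2\Bigr)^{1/2},
$$
where $e_j$ are the coordinate vectors. By Lemma \ref{lem-coord}(ii), the functions $f^2$, $\nu y$ and $r_j^2$ for $j\in J_3$ are $R^2$ times their values at $\beta$. Let $b'$ be the metric of $B'$. Let $\alpha',\eta',\omega'$ be the forms $\alpha,\eta,\omega$ with their coefficients evaluated at $\beta$. Then
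\begin{align}
\eta&=R^2\eta'+\nu\sum_{j\in J}r_j^2d\theta_j,\qquad
\omega=R^2\alpha'+\eta^2+\sum_{j\in J}r_j^2d\theta_j^2,\label{split1}\\
\sigma&=\Bigl(\sum_{j\in J}|dz_j|^2-(dR)^2\Bigr)+R^2b'+R^2\alpha'+\eta^2.\label{split2}
\end{align}
The bracket in (\ref{split2}) is non-negative. Where $r_j\le2$ for all $j\in J$, (\ref{split1}) gives
\begin{equation}\label{compare}
\omega\asymp\omega'+\sum_{j\in J}r_j^2d\theta_j^2.
\end{equation}

Let $u$ be normal coordinates on $B'$ centred at $\beta^0$. For $j\in J_3$ we have $r_j(\beta^0)\ge p^{-1/2}$, and $r_j$ is the hyperbolic sine of the signed distance to a hyperplane of $B'$. So there is $c_0\le1/(2\sqrt p)$ such that $r_j(\beta)\asymp r_j^0$ for $|u|\le c_0$.

Let $\Xi\subset\br^p$ be the subspace on which $\varphi_j=0$ for all $j\in J$. On $\Xi$ the seminorm $|\cdot|_{\beta^0}$ is a norm, and $|\varphi_j|\le\sqrt p\,|\xi|_{\beta^0}$. If $\xi\in\Xi$ has $|\xi|_{\beta^0}=p^{-1/2}$, then $|\varphi_j|\le1$ and $d_\xi(\beta)\le1+2c_0\le3$. Lemma \ref{lem-norm} and homogeneity now give
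\begin{equation}\label{harnack}
|\xi|_\beta\lesssim|\xi|_{\beta^0}\qquad\hbox{for all }\xi\in\Xi,\ |u|\le c_0.
\end{equation}

We complete $u$ to a coordinate system $(u,v,w_j,s_j,\psi_j)$ by setting
\begin{align*}
\bigl(t,(\theta_j)_{j\in J_3}\bigr)&=\bigl(t^0,(\theta_j^0)_{j\in J_3}\bigr)+\mu v,&&v\in\Xi,\\
z_j&=z_j^0+\mu w_j,&&w_j\in\bc,\quad j\in J_1,\\
z_j&=z_j^0(1+s_j)\exp(i\mu\psi_j/r_j^0),&&s_j,\psi_j\in\br,\quad j\in J_2.
\end{align*}
Here $v$ is expressed in an orthonormal basis for $|\cdot|_{\beta^0}$. On the ball of radius $c_0$, each angle $\theta_j$ with $j\notin J_1$ stays within $1/2$ of $\theta_j^0$. So these coordinates define an embedding $\Phi$ of this ball. On its image $r_j\le2\mu$ for $j\in J_1$ and $r_j\le2r_j^0$ for $j\in J_2$, so (\ref{compare}) holds there.

Call a function or tensor {\sl controlled} if its coefficients in these coordinates have $C^2$ norm $\lesssim1$. We use the following observation.

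\begin{itemize}
\item[$(*)$] Consider a polynomial of degree at most $8$ in $\Re w_j,\Im w_j,s_j$ and the hyperboloid coordinates of $\beta$. On the ball of radius $c_0$, its $C^2$ norm is at most a constant times its supremum norm.
\end{itemize}
Indeed, the hyperboloid coordinates of $\beta$ are linear combinations of $\cosh|u|$ and the functions $u_i\sinh|u|/|u|$. So these polynomials lie in one of finitely many fixed finite-dimensional spaces of smooth functions, on which all norms are equivalent.

\medskip

\noindent{\bf Claim 1:} The tensors $\sigma$, $\mu^{-2}\alpha'$ and $\mu^{-1}\eta$ are controlled. On vectors with $du=0$ and all $ds_j=0$, the metric $\sigma$ is at most $C\mu^2$ times the Euclidean metric.

The coefficients of $\mu^{-2}\alpha'$ and $\mu^{-1}\eta'$ are quadratic polynomials in $\beta$. They are bounded by (\ref{harnack}), so they are controlled by $(*)$. Clearly $R$ and $b'$ are controlled. For $j\in J_1$ we have
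$$
|dz_j|^2=\mu^2|dw_j|^2,\qquad \mu^{-1}r_j^2d\theta_j=\Im(\overline z_jdw_j),
$$
and for $j\in J_2$ we have
$$
|dz_j|^2=(r_j^0)^2ds_j^2+\mu^2(1+s_j)^2d\psi_j^2,\qquad
\mu^{-1}r_j^2d\theta_j=r_j^0(1+s_j)^2d\psi_j.
$$
Claim 1 follows from (\ref{split1}) and (\ref{split2}). We now decrease $c_0$ so that the image of $\Phi$ has $\sigma$-diameter at most $1$.

\medskip

Call $k$ {\sl relevant} if $d_k<\varepsilon$ somewhere on this image. In that case $d_k\le3$ on all of it. Only relevant $k$ contribute to $\lambda$ there.

\medskip

\noindent{\bf Claim 2:} On a ball of radius $c_1\le c_0$, the functions $\lambda/\mu$ and $\mu/\lambda$ are controlled, and
\begin{equation}\label{Sk}
\tfrac12S_k(x^0)\le S_k\le2S_k(x^0)\qquad\hbox{for every relevant }k.
\end{equation}

Let $k$ be relevant and let $x$ lie in the image of $\Phi$. By (\ref{compare}), (\ref{harnack}) and the bounds on $r_j$ for $j\in J$, we have $|\xi_k|_x\lesssim|\xi_k|_{x^0}+\mu$. Since $\mu\le d_k(x^0)\le3$, Lemma \ref{lem-norm} gives
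$$
d_k(x)\le|\xi_k|_x\lesssim d_k(x^0).
$$
Thus $S_k/S_k(x^0)$ is bounded. By Lemma \ref{lem-coord}(iv) it is a polynomial as in $(*)$, so it is controlled. This gives (\ref{Sk}) with $c_1$ independent of $k$.

We have $|\chi^{(i)}(s)|\lesssim s^{-p-i}$ for $i\le2$. Hence $\chi(S_k)$ has $C^2$ norm $\lesssim d_k(x^0)^{-2p}$ on the ball of radius $c_1$. By (\ref{sumk}), $(\mu/\lambda)^{2p}$ is controlled. By (\ref{lam}) it is bounded below at the origin, and so on the whole ball after decreasing $c_1$. Claim 2 follows.

\medskip

\noindent{\bf Claim 3:} After a further decrease of $c_1$, statements (i) and (ii) hold.

By (\ref{split1}),
$$
\Theta=\lambda^{-2}(R^2\alpha'+\eta^2)+\sum_{j\in J}\Theta_j+\sum_{j\in J_3}\frac{(dr_j)^2}{\lambda^2+r_j^2}.
$$
The first term is controlled by Claims 1 and 2. For $j\in J_3$ the function $r_j/r_j^0=Rr_j(\beta)/r_j^0$ is bounded below, and it is controlled by $(*)$. So the last sum is controlled. For $j\in J_1$ the function $|z_j|^2/\mu^2$ is controlled, so (\ref{thetaj}) shows that $\Theta_j$ is controlled and $\Theta_j\gtrsim|dw_j|^2$. For $j\in J_2$,
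$$
\Theta_j=\frac{\mu^2}{\lambda^2}(1+s_j)^2d\psi_j^2+\frac{ds_j^2}{(\lambda/r_j^0)^2+(1+s_j)^2}
$$
is controlled and is $\gtrsim d\psi_j^2+ds_j^2$. Hence $\hs$ is controlled.

Next, $\sigma\ge b'\ge|du|^2$. At the origin, (\ref{compare}) gives $\Theta\gtrsim\lambda^{-2}\omega'\gtrsim|dv|^2$. So $\sigma+\Theta$ is bounded below at the origin by a constant times the Euclidean metric. Also $\hs\gtrsim\sigma+\Theta$. This is clear if $\lambda\le1/2$. If $\lambda\ge1/2$, then $\Theta\lesssim\sigma$ because $(dr_j)^2\le(1+r_j^2)b$. Since $\hs$ is controlled, its lower bound at the origin extends to a ball of definite radius. This proves (i).

Finally, suppose that $x$ and $g^{2k}x$ both lie in the image of the ball of radius $c_1$, for some $k\ge1$. They have the same $(r,y)$, hence the same $u$ and $s_j$. Applying Claim 1 to the coordinate segment between them gives $d_k(x)\le Cc_1\mu$. For small $c_1$ the index $k$ is therefore relevant, and (\ref{Sk}) gives $S_k(x)\ge\mu^2/2$. These two bounds contradict each other when $c_1$ is small. This proves (ii).
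\hfill$\square$

\section{Triangulation size in terms of volume}\label{sec-final}

It remains to bound the volume added by the stretching. This is where the parity of $n$ matters. Put $L=\log(1/l)$, so that $L>1$.

\begin{prop}\label{prop-cost}
If $n$ is even, then $\vol(U(\varepsilon),\hs)\lesssim V$. If $n$ is odd, then
$$
\vol(U(\varepsilon),\hs)\lesssim\min\bigl\{V^{(n-1)/(n-3)},\ V+L^2/l\bigr\}.
$$
\end{prop}

\noindent{\bf Proof.}
Outside $U(\varepsilon/2)$ we have $\hs=\sigma$, and $V\gtrsim1$ by Proposition \ref{prop-W}. So it suffices to bound $I=\vol(U(\varepsilon/2),\hs)$. Where all $r_j>0$, (\ref{newmetric}) gives
$$
\hs\le\Bigl(b+\sum_j\frac{(dr_j)^2}{r_j^2}\Bigr)+\lambda^{-2}\omega.
$$
The form $dr_j/r_j$ has squared $b$-norm $1+r_j^{-2}$. By Hadamard's determinant inequality, the determinant of the bracket relative to $b$ is at most $\prod_j(2+r_j^{-2})$. The form $\omega$ involves only the complementary $p$ variables $t,\theta_j$. Using (\ref{lam}), we obtain
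$$
d\vol_{\hs}\lesssim\iota^{-p}\prod_j\Bigl(1+\frac1{r_j}\Bigr)\,d\vol
$$
on $U(\varepsilon/2)$. Decompose this set according to the dyadic size of $\iota$ and apply (\ref{weighted}). Since $U_k(\delta)$ is empty for $\delta\le\tau_k$, we find
\begin{equation}\label{cost}
I\lesssim\sum_{k\in K}W_k\sum_{\delta>\tau_k}\delta^{\,q-1}\prod_{j=1}^m(\delta+a_{kj}),
\end{equation}
where $\delta$ runs through $\varepsilon/2,\varepsilon/4,\ldots$. The inner sum has $O(L)$ terms. We expand the product in powers of $\delta$.

Suppose that $n$ is even, so that $q=1$. The inner sum in (\ref{cost}) is $\lesssim1+LP_k$. Since $W_kP_k^2=1/(2k)$, the Cauchy--Schwarz inequality gives
$$
\sum_{k\in K}W_kP_k\le W^{1/2}\Bigl(\sum_{k\in K}\frac1{2k}\Bigr)^{1/2}\lesssim(WL)^{1/2}.
$$
Hence $I\lesssim W+W^{1/2}L^{3/2}$. By Proposition \ref{prop-W} we have $L^3\lesssim l^{-m/(m+1)}\lesssim W$, and so $I\lesssim W\lesssim V$.

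Suppose that $n$ is odd, so that $q=0$ and $m\ge2$. As $\tau_k\lesssim a_{kj}\lesssim1$, the inner sum in (\ref{cost}) is
$$
\lesssim1+\frac{P_k}{\tau_k}+L\sum_i\prod_{j\ne i}a_{kj}
\lesssim1+\frac{P_k}{\tau_k}+L\min\Bigl\{1,\frac{P_k}{\tau_k}\Bigr\}.
$$
Thus $I\lesssim W+G+L\min\{W,G\}$, where
$$
G=\sum_{k\in K}\frac{W_kP_k}{\tau_k}\le W^{1/2}\Bigl(\sum_{k\in K}\frac l{\tau_k^2}\Bigr)^{1/2}\lesssim(W/l)^{1/2}.
$$
In particular $I\lesssim W+L(W/l)^{1/2}\lesssim V+L^2/l$. Proposition \ref{prop-W} also gives $1/l\lesssim W^{(m+1)/(m-1)}$, so that $G\lesssim W^{m/(m-1)}$ and $L\lesssim W^{1/(m-1)}$. Therefore $I\lesssim V^{m/(m-1)}$, and $m/(m-1)=(n-1)/(n-3)$.
\hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{thm-metric}.}
For each primitive closed geodesic of $M$ of length less than $\varepsilon/4$, consider the collar $U(\varepsilon)$ of a corresponding $g\in\Gamma$. By (A) these collars are embedded and disjoint. On each of them replace $\sigma$ by (\ref{newmetric}). This changes the metric only on the compact subset where $\iota\le\varepsilon/2$, so we obtain a smooth metric $\hs\ge\sigma$ on $M$. Its curvature is bounded by Proposition \ref{prop-chart}(i). Summing Proposition \ref{prop-cost} over the collars, and using the consequence $\vol(M)\gtrsim1$ of (A), gives $\vol(M,\hs)\lesssim v(M)$.

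By (B), it remains to bound below the volume of the unit $\hs$-ball about a point $x\in M$. Suppose first that $x$ lies in some $U(3\varepsilon/4)$, and take the chart of Proposition \ref{prop-chart} at a lift of $x$. A coordinate ball of definite radius lies within $\hs$-distance $\varepsilon/10$ of this lift, and hence in $\{\iota<\varepsilon\}$. Its volume is $\gtrsim1$. By Proposition \ref{prop-chart}(ii) it maps at most two-to-one into $M$, which gives the bound.

Suppose now that $x$ lies in no $U(3\varepsilon/4)$. By (A) and the inequality $d(\tilde x,g^{2k}\tilde x)\le2d(\tilde x,g^k\tilde x)$, every essential loop at $x$ has $\sigma$-length at least $\varepsilon/4$. So the $\sigma$-ball of radius $\varepsilon/10$ about $x$ is embedded. Since $\iota$ is 2-Lipschitz, the metric on this ball has not been changed, and again the bound follows.
\hfill$\square$

\medskip

\noindent{\bf Proof of Theorems \ref{thm-even} and \ref{thm-odd}.}
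Apply (C) to the metric of Theorem \ref{thm-metric}.
\hfill$\square$

\medskip

\noindent{\bf Proof of Corollary \ref{cor-all}.}
For oriented $M$ we have $\|M\|\le\|M\|_{\mathbb Z}\le\Delta(M)$. Moreover $\|M\|/\vol(M)$ is a positive constant depending only on $X$ \cite{gro,ls,buc}. Passing to the orientation cover if necessary, we get the lower bound. So only the upper bound on $\Delta(M)$ needs proof.

For surfaces it follows from the Gauss--Bonnet formula. For the other real and complex hyperbolic spaces under consideration it is Theorem \ref{thm-even}. In all remaining cases $M$ is arithmetic \cite{mar,cor,gs}. Let $D$ be the degree of its trace field. By \cite[Sections 1.2 and 2.3]{fhr} there is $c=c(X)>0$ with the following two properties. The injectivity radius of $M$ is at least $c/\log^3(2D)$, and the set where it is at most $c$ has volume at most $e^{-cD}\vol(M)$. (If $\Gamma$ is not in the identity component of the isometry group, apply this to a cover of bounded degree. That changes the injectivity radius at each point by a bounded factor.)

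The function $\rho(x)=\min\{c,{\rm inj}_x(M)\}$ is 1-Lipschitz. Smooth it with a partition of unity on a cover of bounded multiplicity by balls $B(x_i,\rho(x_i)/10)$. This gives $\tilde\rho\asymp\rho$ with $|\nabla\tilde\rho|\lesssim1$ and $|\nabla^2\tilde\rho|\lesssim1/\rho$. Multiplying the metric by $\tilde\rho^{-2}$ produces a metric of bounded curvature whose unit balls have volume $\gtrsim1$. Its total volume is
$$
\lesssim\bigl(1+e^{-cD}\log^{3\dim X}(2D)\bigr)\vol(M)\lesssim\vol(M).
$$
Now apply (B) and (C).
\hfill$\square$

\medskip

We end with a heuristic remark, which is not proved here and is not used above. It suggests that the exponent in Theorem \ref{thm-odd} reflects a real obstruction. Let $n=2m+1\equiv3\pmod4$. Consider a geodesic of length $l=a^{m+1}$ whose $m$ rotation angles are generic and of order $a$, with $a$ small. One expects its collar to have volume about $a^{1-m}$. Its term in Millson's formula \cite{mil} for the $\eta$-invariant has size about $a^{-m}$, which is the $(n-1)/(n-3)$ power of that volume. For a hyperbolic manifold the $\eta$-invariant is, up to sign, a Cheeger--Gromov $\rho$-invariant, and such invariants give lower bounds for the size of triangulations \cite{cl}. A proof of (\ref{question}) in these dimensions would therefore seem to need global information about which collars occur in a closed manifold of given volume.

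\end{document}
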